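\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\QS}{Q\mathcal{S}}
\newcommand{\PS}{P\mathcal{S}}

\begin{document}

\title[Quantum Steenrod squares by a single cobordism]{Quantum Steenrod squares and the equivariant pair-of-pants by a single cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wilkins' theorem that the PSS maps carry the quantum Steenrod square to the square defined by Seidel's equivariant pair-of-pants product, on a convex symplectic manifold that is exact or monotone. We switch off the Hamiltonian at a variable height on the pair-of-pants, and find the two sides of the identity at the ends of one cobordism. The argument needs neither an inverse for the equivariant PSS map nor equivariant continuation maps, and the Hamiltonian need not be small.
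\end{abstract}

\maketitle

\section{Introduction}

All counts in this paper are modulo $2$, and ``equivariant'' always refers to the group of order two. The symplectic manifold $M$ is exact or monotone, and is either closed or convex at infinity.

The Steenrod square has two symplectic analogues. The first is the quantum Steenrod square
$$\QS: QH^*(M) \to QH^*_{eq}(M) = QH^*(M)[[h]], \qquad |h|=1,$$
proposed by Fukaya \cite{fukaya} and developed by Wilkins \cite{wilkins1}. The second is the symplectic square $\PS: HF^*(H) \to HF^*_{eq}(2\cdot H)$, which comes from Seidel's equivariant pair-of-pants product \cite{seidel}. We recall both in Section \ref{sec:prelim}, along with the PSS map $\Psi$ of \cite{pss} and the standard analysis that we quote. Section \ref{sec:pss} treats the equivariant PSS map $\Psi_{eq}$. In Section \ref{sec:main} we prove the following theorem, whose $C^2$-small case is the main result of Wilkins' paper \cite[Theorem 1.1]{wilkins2}.

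\begin{thm}\label{thm:main}
For every admissible Hamiltonian $H$ (Definition \ref{defn:adm}) there is a commutative square
$$\xymatrix{
QH^*(M) \ar[r]^-{\QS} \ar[d]_-{\Psi} & QH^*_{eq}(M) \ar[d]^-{\Psi_{eq}} \\
HF^*(H) \ar[r]^-{\PS} & HF^*_{eq}(2\cdot H).
}$$
When $H$ is $C^2$-small, the vertical maps are isomorphisms.
\end{thm}

The proof in \cite{wilkins2} caps off all three ends of the pair-of-pants. The cap at the output is a reversed disc, and such discs define a further map $\Upsilon: HF^*_{eq}(2\cdot H) \to QH^*_{eq}(M)$. One gluing and deformation argument gives $\Upsilon\circ \PS\circ\Psi = \QS$. Two more, one of which relies on equivariant continuation maps, identify $\Upsilon$ with $\Psi_{eq}^{-1}$. The recent theorem of Bai and Xu \cite[Theorem J]{baixu}, for all closed symplectic manifolds and all primes, is likewise a statement about $\Upsilon\circ\PS\circ\Psi$.

We leave the output open. The pair-of-pants is $\C\setminus\{\pm1\}$, and it has a height function $s$ that tends to $+\infty$ at the two inputs $\pm 1$. If we switch off the Hamiltonian at height $s=R$, the inputs become marked points in $\C$. For $R\to+\infty$ the plane splits into a pair-of-pants and two PSS discs. For $R\to-\infty$ it splits into an equivariant PSS disc and a sphere, which we then pull apart along a gradient segment of length $\ell$:
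$$\PS\circ\Psi \ \xleftarrow{\,R\to+\infty\,}\ (\C,\pm1)\ \xrightarrow{\,R\to-\infty\,}\ \C\vee S^2\ \xrightarrow{\,\ell\to\infty\,}\ \Psi_{eq}\circ\QS .$$
This one cobordism replaces the three arguments above, and reversed discs and continuation maps do not occur. There are three further savings.
\begin{itemize}
\item The equation on each neck that we stretch is independent of the equivariant parameter, so ordinary gluing applies to it. Equivariant gluing enters only through the differential of $HF^*_{eq}$, as it does in the definition of $\PS$.
\item The involution is $z\mapsto -z$ throughout, so there is no involution on a glued surface to identify.
\item The slope of the Hamiltonian never increases with $s$, so the maximum principle applies directly. This is not the case for reversed discs.
\end{itemize}

The degeneration itself is familiar. Nonequivariant versions are used to show that PSS maps respect products by Charette \cite{charette}, Zapolsky \cite[Section 5.2.4]{zapolsky} and Ganatra--Pomerleano \cite[Section 3.4]{gp}. Gradient segments are inserted into equivariant operations by Seidel--Wilkins \cite[Section 5]{sw} and Xu \cite{xu}. Our contribution is to arrange it on Seidel's surface so that the flowline in $S^\infty$ breaks only in the last step, where the problem is finite dimensional.

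\section{Preliminaries}\label{sec:prelim}

\subsection{Convex manifolds and Floer data}

Monotone means that $c_1$ is a positive multiple of $\omega$ on $\pi_2(M)$. Under our hypotheses, therefore, every nonconstant holomorphic sphere has $c_1\ge1$. Convex means that $M$ is the union of a compact piece $C$ and an end $(\partial C\times[1,\infty), d(r\theta))$, where $\theta$ is a contact form. We allow $\partial C=\emptyset$. The Novikov ring $\Lambda$ consists of the series $\sum n_Aq^A$, with $n_A\in\Z/2$ and $A\in H_2(M;\Z)$ spherical, that have finitely many terms below any bound on $\omega(A)$.

\begin{defn}\label{defn:adm}
A $1$-periodic Hamiltonian $H=H_t$ is \emph{admissible} if it is a positive constant multiple of $r$ for large $r$, and its $2$-periodic orbits are nondegenerate.
\end{defn}

This includes the $C^2$-small Morse functions of \cite{wilkins2}. Fix a large $r_0$ and put $M_0=M\setminus\{r\ge r_0\}$. Fix a Morse--Smale function $f$ with $\nabla f=\partial_r$ outside $M_0$. Let $\phi_\ell$ be the flow of $-\nabla f$, with stable and unstable manifolds $W^s(x)$ and $W^u(x)$. The Morse complex $(QC^*(M),d)$ over $\Lambda$ computes $QH^*(M)$.

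A \emph{Floer datum} on a Riemann surface is a pair $(J,K)$, where $J_z$ is a family of compatible almost complex structures and $K$ is a $1$-form with values in $C^\infty(M)$. Outside $M_0$ we require
\begin{equation}\label{eq:convex}
dr\circ J_z=-r\theta, \qquad K=r\beta \ \text{ for a $1$-form $\beta$ on the surface with } d\beta\le0 .
\end{equation}
The data with given values on the cylindrical ends form a contractible space. A \emph{solution} is a finite energy map $u$ with $(du-X_K)^{0,1}=0$, our sign being $\omega(X_H,\cdot)=-dH$. The complex $CF^*(H)$ is defined by a datum $(J_t,H_t\,dt)$ on $\R\times\R/\Z$, with inputs at $s=+\infty$.

Both composites in Theorem \ref{thm:main} involve only contractible orbits, so we ignore the others. We fix a capping disc for each orbit, using the same disc for $y(t)$ and $y(t+1)$. Every solution then has a class $A$. To \emph{count} solutions is to add up $q^A$ over the rigid ones, meaning those of expected dimension zero. The letter $a$ denotes a fixed large constant.

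\subsection{Equivariant Floer cohomology}

Write $v\cdot s$ for the time $s$ negative gradient flow of $g(v)=\sum_{k\ge0} kv_k^2$ on $S^\infty$. This flow multiplies $v_k$ by $e^{-2ks}$ and then normalises. It commutes with the antipodal map and with the shift $\tau(v_0,v_1,\dots)=(0,v_0,v_1,\dots)$. The critical points of $g$ are the signed basis vectors $v^{j,\pm}$. Put
$$D^i=\{v\in S^i: v_i>0\}, \qquad D^i_\pm=\{v\in D^i:\pm v_0>0\}.$$
For $j\le i$ and $\sigma=\pm$ we have
\begin{equation}\label{eq:cells}
W^u(v^{j,\sigma})=\sigma D^j, \qquad D^i\cap W^s(v^{j,\sigma})=\tau^jD^{i-j}_\sigma .
\end{equation}

Let $\gamma$ be a holomorphic involution of a surface, and let $\cD_v$ be a family of Floer data on it, smooth in $v$ on each $S^i$. The family is \emph{shift invariant} if $\cD_{\tau v}=\cD_v$, and \emph{equivariant} if $\cD_{-v}=\gamma^*\cD_v$. In the latter case the solutions have the symmetry
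\begin{equation}\label{eq:sym}
(v,u)\longmapsto(-v,u\circ\gamma).
\end{equation}

On $\R\times\R/2\Z$ take $\gamma(s,t)=(s,t+1)$. Following \cite{seidel}, choose $J_{eq,v,t}$ independent of $v$ near each $v^{i,+}$, with $J_{eq,-v,t}=J_{eq,v,t+1}$ and $J_{eq,\tau v,t}=J_{eq,v,t}$. Then
$$\cE_v=(J_{eq,\,v\cdot s,\,t},\ H_t\,dt)$$
is equivariant and shift invariant. Translation in $s$ acts on the pairs $(v,u)$ in which $u$ solves $\cE_v$, moving $v$ along its flowline. An \emph{equivariant trajectory} is a free orbit of this action. For $2$-periodic orbits $y,y'$, the coefficient of $y$ in $d_i^\sigma y'$ counts equivariant trajectories with $v\in D^i_\sigma$ and
$$u(-\infty,t)=y(t), \qquad u(+\infty,t)=\begin{cases} y'(t) & \text{if }\sigma=+,\\ y'(t+1)&\text{if }\sigma=-.\end{cases}$$
The differential $d_{eq}=\sum_{i\ge0} h^i(d_i^++d_i^-)$ on $CF^*(2\cdot H)[[h]]$ defines $HF^*_{eq}(2\cdot H)$.

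\subsection{The symplectic square}\label{subsec:pants}

We realise the pair-of-pants as $S=\C\setminus\{\pm1\}$ with $\gamma(z)=-z$. The formula
\begin{equation}\label{eq:height}
1-z^2=e^{-2\pi(s+\sqrt{-1}\,t)}
\end{equation}
makes it a branched double cover of $\R\times\R/\Z$. The region $s>0$ consists of two punctured discs about $\pm1$, which $\gamma$ exchanges. On the region $s<0$ we lift $t$ to $\R/2\Z$, and there $\gamma(s,t)=(s,t+1)$.

Seidel's data form an equivariant, shift invariant family $\cD^P_v$ on $S$, equal to $\cE_v$ for $s\le-a$ and to $(J_t,H_t\,dt)$ for $s\ge a$. The coefficient of $y$ in $\cP_i(y_+\otimes y_-)$ counts the pairs $(v,u)$ where $v\in D^i$ and $u$ solves $\cD^P_v$, with limits $y_\pm$ at $\pm1$ and $y$ at $\infty$. For a Floer cocycle $b$,
$$\PS[b]=\Big[\sum_i h^i\,\cP_i(b\otimes b)\Big].$$

\begin{rmk}\label{rmk:dictionary}
In \cite{seidel,wilkins2} the parameter is a flowline $w$ from $v^{i,\sigma}$ to $v^{0,+}$, and the output is rotated when $\sigma=-$. Put $v=w(0)$, and apply \eqref{eq:sym} if $\sigma=-$. The parameter now lies in $D^i_\sigma$, the output is not rotated, and $\gamma$ has acted on the inputs instead. This has no effect on $b\otimes b$. The rest of $D^i$ is the hypersurface $\tau D^{i-1}$, which carries no rigid solutions, by shift invariance and dimension. So our definitions agree with theirs.
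\end{rmk}

\subsection{The quantum Steenrod square}

On $S^2=\C\cup\{\infty\}$ keep $\gamma(z)=-z$ and the function $s$ of \eqref{eq:height}. Choose an equivariant family $\cD^Q_v=(J_{v,z},0)$. Choose also perturbations $f_{v,s}$ of $f$, equal to $f$ for $s\ge1$ and outside $M_0$, and let $\psi_v$ be the flow of $-\nabla f_{v,s}$ from $s=0$ to $s=1$. The coefficient of $p$ in $\cQ_i(x_+\otimes x_-)$ counts the pairs $(v,u)$ where $v\in D^i$, $u$ solves $\cD^Q_v$, and
$$u(\infty)\in W^u(p), \qquad \psi_{\pm v}(u(\pm1))\in W^s(x_\pm).$$
We extend $\cQ_i$ bilinearly over $\Lambda$. For a cocycle $c\in QC^*(M)$,
$$\QS[c]=\Big[\sum_i h^i\,\cQ_i(c\otimes c)\Big].$$
As $D^i$ is the top cell of $\R\mathbb{P}^i$, this is the definition in \cite[Section 2.4]{wilkins2}, up to a M\"obius transformation. The operation is additive, so our extension over $\Lambda$ obeys the rule $\QS(\sum x_Aq^A)=\sum \QS(x_A)q^{2A}$ used there.

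\subsection{The PSS map}\label{subsec:pss}

For $m=1,2$, let $\Pi_m$ be the plane obtained from $\R\times\R/m\Z$ by adding a point $o$ at $s=+\infty$. Choose a datum $\cD^\Psi$ on $\Pi_1$ that equals $(J_t,H_t\,dt)$ for $s\le-a$ and has $K=0$ near $o$. The coefficient of $y$ in $\Psi(x)$ counts solutions with limit $y$ and with $u(o)\in W^s(x)$.

For a $C^2$-small Morse function of small positive slope, $\Psi$ induces an isomorphism $QH^*(M)\to HF^*(H)$; see \cite{pss}, and \cite{ritter1,ritter2} for open $M$. When we call $H$ small, we mean that this applies to both $H$ and $2\cdot H$. We use this fact only for the last sentence of Theorem \ref{thm:main}.

\subsection{Transversality, compactness and gluing}\label{subsec:analysis}

Let $u$ be a solution and put $\rho=r\circ u$. Where $\rho\ge r_0$, condition \eqref{eq:convex} gives $d\rho\circ j=-u^*(r\theta)+\rho\beta$, and so
$$-d(d\rho\circ j)=\tfrac12|du-X_K|^2\,\mathrm{vol}-\rho\,d\beta\ \ge\ 0 .$$
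Near a point where $\rho=r_0$, the same holds up to an error $O(|\rho-r_0|)$. By the strong maximum principle, every solution with a cylindrical end lies in $M_0$, and so does every sphere that meets $M_0$. The energy of a solution is at most $\omega(A)$ plus a constant. The constant depends only on the limiting orbits and on the integral of $\sup_{M_0}|{\rm curvature\ of\ }K|$, and the curvature vanishes wherever $K$ is $H_t\,dt$ or $0$.

A point of one of our moduli spaces consists of $v\in D^i$, possibly a real parameter, and solutions on one or two surfaces, subject to incidence conditions at finitely many fixed points. We quote the following standard analysis, all of which is also needed in \cite{wilkins2}.

\smallskip
\noindent\textbf{(T) Transversality} \cite[Sections 6.2, 6.7, 8.3]{ms}. A \emph{reduced configuration} is defined like a point of the moduli space, except that a simple chain of nonconstant holomorphic spheres may be inserted at each incidence point. For a fixed total class, each such sphere lowers the expected dimension by $2$. Data are \emph{regular} if all spaces of reduced configurations, including those without spheres, are cut out transversely. Regularity is achieved by an arbitrarily small perturbation over $M_0$, of $K$ on an open subset of each surface and of $J$ near the incidence points. Near a node between two of the surfaces, $J$ may be kept equal to one generic $J_0$.

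Equivariance is no obstacle, because $D^i$ is disjoint from $-D^i$. One perturbs over $D^0,D^1,\dots$ in turn, leaving the equator unchanged, copying the result to $-D^i$, and extending it equivariantly to the higher spheres. For shift invariant data one uses the cells $D^i_\pm$ in the same way. The data defining the maps in Theorem \ref{thm:main} are generic as usual, and hence regular.

\smallskip
\noindent\textbf{(C) Compactness} \cite[Chapters 4, 5]{ms}, \cite[Lecture 3]{salamon}, \cite[Section 4]{seidel}. Suppose that the output is an end carrying a translate of $\cE_v$. Suppose also that the data converge at each end of the range of the real parameter, apart from necks or gradient segments whose length tends to infinity. Fix $i$ and an energy bound. Then only finitely many classes $A$ occur, and every sequence has a subsequence that converges up to sphere bubbling and the following events:
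\begin{enumerate}
\item[(a)] the real parameter reaches an end of its range;
\item[(b)] a Morse, Floer or equivariant trajectory splits off.
\end{enumerate}
An equivariant trajectory splits off whenever $v$ leaves $D^i$, although its map $u$ may be independent of $s$. Each event lowers the total expected dimension of the pieces by one.

\smallskip
\noindent\textbf{(G) Gluing.} In each of the following cases, a limit with rigid regular pieces is the limit of exactly one end of the one-dimensional moduli space.
\begin{enumerate}
\item[(G1)] Necks of a common length become infinitely long, and each carries either $(J_t,H_t\,dt)$ or $(J_0,0)$. The limit is broken at a nondegenerate orbit in the first case \cite[Sections 3.3, 3.4]{salamon} and nodal in the second \cite[Chapter 10]{ms}, \cite{pss}.
\item[(G2)] A Morse trajectory splits off at an input. Or, a gradient segment joining two manifolds $X$ and $Z$, mapped to a finite dimensional manifold, becomes infinitely long. Its limit is then a point of $(X\cap W^s(e))\times(Z\cap W^u(e))$ for a critical point $e$ \cite{schwarz}.
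\item[(G3)] An equivariant trajectory splits off at the output \cite[Section 4]{seidel}.
\end{enumerate}

The parameter $v$ does not affect (G1). Locally in $D^i$ it alters the equation only on a compact set disjoint from the necks, since $J_{eq}$ is constant near $v^{i,+}$. It thus adds a finite dimensional summand to the domain of the linearised operator, and this summand creates no error when the inverse is spliced along the necks. Likewise, the implicit function theorem behind (G1) and (G2) tolerates a change of the data, away from the necks, that tends to zero as the length grows.

\smallskip
We record once the contribution of the events (b).

\begin{lemma}\label{lemma:ends}
Take regular moduli spaces as in \textup{(C)}, with the symmetry \eqref{eq:sym}, with inputs in $QC^*(M)$, and with energy bounded in terms of $i$ and $\omega(A)$. Let $\iota$ be the permutation of the inputs induced by $\gamma$. Then counting over $D^i$ defines a $\Lambda$-linear map $F_i$ to $CF^*(2\cdot H)$. At an end of a one-dimensional space there is no bubbling, exactly one event occurs, and all pieces are rigid. The ends of type \textup{(b)} are counted by
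\begin{equation}\label{eq:boundary}
(\partial F)_i:=F_i\,d+\sum_{j=0}^i\big(d^+_{i-j}F_j+d^-_{i-j}F_j\,\iota\big).
\end{equation}
\end{lemma}

\begin{proof}
Consider a limit of points in a space of dimension at most one, and suppose that it has bubbles. Keep only the spheres on the chains that join a surface to an incidence condition, or join the two sides of a node. Replace these by their underlying simple spheres, and shorten each chain until it is simple. No step raises the total Chern number, and if no sphere survives then that number has dropped. We obtain reduced configurations of total dimension at most $1-2<0$, contradicting regularity. Since each event costs one dimension, the zero-dimensional spaces are finite and the ends are as described. The finiteness statement in (C) puts the coefficients of $F_i$ in $\Lambda$.

By (G2), breaking at the inputs contributes $F_i\,d$. If a trajectory splits off at the output, the remaining configuration has its parameter in $\sigma D^j$ for some $j\le i$. The trajectory has its parameter in $D^i\cap W^s(v^{j,\sigma})$, so by \eqref{eq:cells} and the shift invariance of $\cE$ it is one of those counted by $d^\sigma_{i-j}$. For $\sigma=+$, (G3) gives $d^+_{i-j}F_j$. For $\sigma=-$, apply \eqref{eq:sym} to the remaining configuration. This moves its parameter to $D^j$, permutes its inputs by $\iota$, and rotates its output as the definition of $d^-_{i-j}$ requires. We get $d^-_{i-j}F_j\,\iota$.
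\end{proof}

\section{The equivariant PSS map}\label{sec:pss}

Choose a regular equivariant family $\cD^{eq}_v$ on $\Pi_2$ that equals $\cE_v$ for $s\le-a$ and has $K=0$ near $o$.

\begin{defn}
The coefficient of $y$ in $\Psi_i(x)$ counts the pairs $(v,u)$ where $v\in D^i$ and $u$ solves $\cD^{eq}_v$, with limit $y$ and with $u(o)\in W^s(x)$. We put $\Psi_{eq}=\sum_ih^i\Psi_i$ and extend it linearly in $h$.
\end{defn}

Generically no rigid solution has $v_0=0$, so $\Psi_i=\Psi_i^++\Psi_i^-$, where $\Psi_i^\pm$ counts over $D^i_\pm$. As in Remark \ref{rmk:dictionary}, we recover the map of \cite[Section 4]{wilkins2}. The last step of the next proof is also Wilkins'.

\begin{lemma}\label{lemma:pss}
$\Psi_{eq}$ is a chain map, and its homotopy class does not depend on $\cD^{eq}$. If $H$ is $C^2$-small, it is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lemma:ends} with $\iota=\mathrm{id}$. With no real parameter it gives $\Psi_{eq}d+d_{eq}\Psi_{eq}=0$. For a regular path between two choices of $\cD^{eq}$ it gives a chain homotopy. Modulo $h$, the map $\Psi_{eq}$ is the PSS map of $2\cdot H$. For small $H$ its cone is therefore acyclic modulo $h$. Solving for a primitive order by order in $h$ shows that the cone is acyclic.
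\end{proof}

We may therefore assume from now on that $\cD^{eq}$ is shift invariant.

\section{$Q\mathcal{S}$ and the equivariant pair-of-pants for an admissible Hamiltonian}\label{sec:main}

Fix critical points $x_\pm$ of $f$, a $2$-periodic orbit $y$ and a total class $A$, and omit them from the notation. The cobordism is made of two pieces, $\cN_i$ and $\cM_i$.

\subsection{A plane and a sphere}

Fix a generic $J_0$. For $\ell\in[0,\infty)$ choose equivariant families of data $\cA_{\ell,v}$ on $\Pi_2$ and $\cB_{\ell,v}$ on $S^2$, and diffeomorphisms $\psi_{\ell,v}$ of $M$, such that:
\begin{itemize}
\item $\cA_{\ell,v}=\cE_v$ for $s\le-a$;
\item $(\cA_{\ell,v},\cB_{\ell,v},\psi_{\ell,v})=(\cD^{eq}_v,\cD^Q_v,\psi_v)$ for $\ell\ge1$;
\item $\cA_{0,v}=(J_0,0)$ for $s\ge a$, $\cB_{0,v}=(J_0,0)$ for $s\le-a$, and $\psi_{0,v}=\mathrm{id}$.
\end{itemize}
The data exist by contractibility, working over one cell $D^i$ at a time. For $\psi_{\ell,v}$ we stop the flow defining $\psi_v$ at an earlier time.

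\begin{defn}
$\cN_i$ consists of the tuples $(\ell,v,u,u')$ with $\ell\ge0$ and $v\in D^i$ such that, writing $v'=v\cdot\ell$, the plane $u$ solves $\cA_{\ell,v}$ with limit $y$, the sphere $u'$ solves $\cB_{\ell,v'}$, and
$$u'(\infty)=\phi_\ell(u(o)), \qquad \psi_{\ell,\pm v'}(u'(\pm1))\in W^s(x_\pm).$$
\end{defn}

The locus $\partial\cN_i=\{\ell=0\}$ consists of nodal curves. By (T), we choose $\cA_{0,v}$ and $\cB_{0,v}$ so that these data are regular for the nodal problem.

\subsection{Switching off the Hamiltonian}

We define equivariant data $\cD_{R,v}$ on $\C$ for $R\in\R$, using the coordinates \eqref{eq:height}. To place a datum \emph{at height $R$} is to replace $s$ by $s-R$ in it.
\begin{itemize}
\item For $R\ge3a$, use $\cD^P_v$ on $\{s\le R-a\}$. On each of the two discs $\{s\ge a\}$, use $\cD^\Psi$ at height $R$, so that $o$ corresponds to $\pm1$. On the two necks $\{a\le s\le R-a\}$ both prescriptions give $(J_t,H_t\,dt)$.
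\item For $R\le-3a$, use $\cA_{0,v}$ at height $R$ on $\{s\le-a\}$, and use $\cB_{0,v}$ on $\{s\ge R+a\}$. On the neck $\{R+a\le s\le-a\}$ both prescriptions give $(J_0,0)$.
\end{itemize}
In both cases the output end carries $\cE_v$ at some height $k(R)$, with $k(R)=0$ in the first case and $k(R)=R$ in the second. Extend $k$ smoothly to all $R$. By contractibility again, extend $\cD_{R,v}$ equivariantly over $|R|\le3a$, keeping this form on the output end.

\begin{defn}
$\cM_i$ consists of the triples $(R,v,u)$ with $R\in\R$ and $v\in D^i$, where $u:\C\to M$ solves $\cD_{R,v}$ with limit $y$, and $u(\pm1)\in W^s(x_\pm)$.
\end{defn}

Finally, use (T) to make $\cM_i$ and $\cN_i$ regular. We take the perturbations to be supported away from the output end and the necks. Over each $S^i$ we let them tend to zero, with all derivatives, as $R\to\pm\infty$, as $\ell\to0$ and as $\ell\to\infty$. The limiting data, which were already regular, are unchanged.

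Grade the orbits so that planes in class $A$ with limit $y$ have index $|y|+2c_1(A)$. Then both spaces have dimension
$$|y|+2c_1(A)+i+1-|x_+|-|x_-|.$$
All the curves lie in $M_0$; for the spheres this is because $\phi_\ell(M_0)\subset M_0$. The curvature vanishes on the output end and the necks. On the remaining pieces the data range over a precompact family as $v$ ranges over $S^i$. So the energy is bounded in terms of $i$ and $\omega(A)$, and Lemma \ref{lemma:ends} applies. Let
$$F_i:QC^*(M)\otimes_\Lambda QC^*(M)\to CF^*(2\cdot H)$$
count the rigid points of $\cM_i\sqcup\cN_i$. The permutation $\iota$ now exchanges the two inputs.

\subsection{The ends of the cobordism}

\begin{lemma}\label{lemma:main}
For every $i\ge0$,
\begin{equation}\label{eq:main}
\cP_i\circ(\Psi\otimes\Psi)+\sum_{j=0}^i\big(\Psi^+_{i-j}\cQ_j+\Psi^-_{i-j}\cQ_j\,\iota\big)=(\partial F)_i .
\end{equation}
\end{lemma}

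\begin{proof}
Suppose that $\cM_i\sqcup\cN_i$ is one-dimensional, so that its ends and boundary points are even in number. By Lemma \ref{lemma:ends}, the ends of type (b) give the right hand side. At every other end the pieces of the limit are rigid, there are no bubbles or extra trajectories, and $v$ stays in $D^i$. There are three cases.

\smallskip
\emph{The ends with $R\to+\infty$.} The two necks break at $1$-periodic orbits $y_\pm$. The limit consists of a solution of $\cD^P_v$ with inputs $y_\pm$, and two solutions of $\cD^\Psi$ with limits $y_\pm$ that send $o$ into $W^s(x_\pm)$. The last two equations do not involve $v$. By (G1), these ends are counted by $\cP_i(\Psi x_+\otimes\Psi x_-)$.

\smallskip
\emph{The ends with $R\to-\infty$.} The maps $u(s+R,t)$ converge to a solution of $\cA_{0,v}$. The maps $u$ themselves converge, on compact subsets of $\C$, to a solution of $\cB_{0,v}$. These limits extend over $o$ and $\infty$ by removal of singularities. They take the same value there, because the neck is $J_0$-holomorphic and no sphere forms in it. The limit is thus a point of $\partial\cN_i$, and by (G1) each such point occurs exactly once. These ends cancel the boundary points of $\cN_i$.

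\smallskip
\emph{The ends with $\ell\to\infty$.} The conditions $v'=v\cdot\ell$ and $u'(\infty)=\phi_\ell(u(o))$ say that $(v,u(o))$ flows to $(v',u'(\infty))$ in time $\ell$, under the negative gradient flow of the Morse--Smale function $g+f$ on $S^i\times M$. Let $X$ be the space of planes $(v,u)$ for $\cD^{eq}$ with $v\in D^i$ and limit $y$. Let $Z$ be the space of spheres $(v',u')$ for $\cD^Q$ with $v'\in S^i$ that satisfy the two input conditions. Both map to $S^i\times M$ as just described. A limit is a point of
$$(X\cap W^s(e))\times(Z\cap W^u(e))$$
for some critical point $e=(v^{j,\sigma},p)$.

By \eqref{eq:cells}, the first factor consists of the planes with $v\in\tau^jD^{i-j}_\sigma$ and $u(o)\in W^s(p)$. By shift invariance, it gives the coefficient of $y$ in $\Psi^\sigma_{i-j}(p)$. The second factor consists of the spheres with $v'\in\sigma D^j$ and $u'(\infty)\in W^u(p)$. It gives the coefficient of $p$ in $\cQ_j(x_+\otimes x_-)$ if $\sigma=+$, and by \eqref{eq:sym} the coefficient of $p$ in $\cQ_j(x_-\otimes x_+)$ if $\sigma=-$.

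These two moduli spaces are regular. Hence, near their points, $X$ and $Z$ are manifolds transverse to $W^s(e)$ and $W^u(e)$ respectively, and (G2) applies. Summing over $e$, and over the ways of dividing $A$ between the two factors, gives the sum in \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c\in QC^*(M)$ be a cocycle. Then $c\otimes c$ is closed and is fixed by $\iota$. Apply \eqref{eq:main} to it, multiply by $h^i$ and sum over $i$. By \eqref{eq:boundary}, the result is
$$\sum_ih^i\,\cP_i(\Psi c\otimes\Psi c)+\Psi_{eq}\Big(\sum_jh^j\cQ_j(c\otimes c)\Big)=d_{eq}\Big(\sum_jh^jF_j(c\otimes c)\Big).$$
Hence $\PS(\Psi[c])=\Psi_{eq}(\QS[c])$. For $C^2$-small $H$, the vertical maps are isomorphisms by Section \ref{subsec:pss} and Lemma \ref{lemma:pss}.
\end{proof}

\begin{rmk}
The choice $k(R)=R$ for $R\ll0$ is what keeps the gluing ordinary. Had we left $\cE_v$ at height $0$, the plane would see the parameter $v\cdot R$ while the sphere saw $v$. The flowline in $S^\infty$ would then break at the moment when the node forms. With our choice the node forms first, and the flowline breaks afterwards inside $S^i\times M$.
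\end{rmk}

\end{document}
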